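\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{case}{Case}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Hq}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ind}{ind}

\title[Vector bundles over products of spheres]{Algebraic vector bundles over products of two spheres via syzygies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14P25, 19L64, 13D02}
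\keywords{real algebraic set, algebraic vector bundle, syzygy, spin manifold}

\begin{document}
\begin{abstract}
We give a short proof of Banecki's classification of topological isomorphism classes of algebraic vector bundles over products of two spheres. It covers real, complex and quaternionic bundles in all dimensions. Complexifications and Real-oriented cohomology are replaced by Hilbert's syzygy theorem and the Thom class of a spin bundle. We also recover his theorem on the parity of the degree of regular maps from products of spheres into spheres.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
This note deals with vector bundles over the real algebraic set $\sph^n\times\sph^m$, where $\sph^d$ is the unit sphere in $\R^{d+1}$. Throughout, $n$ and $m$ are positive integers and $\K$ is one of $\R,\C,\Hq$. We write $\RR(X,\K)$ for the ring of \emph{regular} functions $X\to\K$, those whose real coordinates are rational functions with denominators having no zeros on $X$. The symbol $K_\K$ stands for topological K-theory $KO^0$, $KU^0$ or $KSp^0$, and we abbreviate
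\begin{equation*}
    \Pi^\K_d:=\widetilde K_\K(\sph^d).
\end{equation*}

\subsection{Motivation}
Let $X$ be a compact real algebraic set. To know which topological bundles over $X$ admit an algebraic structure is the same as to know the image of the comparison map
\begin{equation*}
    \widetilde K_0(\RR(X,\K))\to\widetilde K_\K(X),
\end{equation*}
which is injective \cite[Proposition 12.3.5 and Theorem 12.3.6]{BCR}. Over a single sphere there is no obstruction, by work of Fossum \cite{Fossum} and Swan:
\begin{thm}[{\cite[Theorem 11.1]{Swan}}]\label{thm:Swan}
For every $d\geq1$ and every $\K$, the comparison map $\widetilde K_0(\RR(\sph^d,\K))\to\Pi^\K_d$ is surjective.
\end{thm}
For a product of two spheres surjectivity can fail. The complex case goes back to Bochnak and Kucharz \cite{BK2}, while the real and quaternionic cases were settled only recently by Banecki \cite{Banecki}. He constructs invariants of a real variety from the Real-oriented cohomology of its nonsingular projective complexifications. His proof uses resolution of singularities, equivariant Poincar\'e duality, localisation sequences in algebraic K-theory and Fujii's computation of $KO^\ast(\R P^n)$. We know of no other proof, and our aim is to give one which needs none of these tools.

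\subsection{Sketch of the argument}
The sphere $\sph^d$ receives a regular map of degree $\pm1$ from a projective space $P_d$, for which we take $\R P^d$ if $d$ is odd and $\C P^{d/2}$ if $d$ is even. By Hilbert's syzygy theorem, the pullback of an algebraic bundle to $P_n\times P_m$ is expressed in K-theory through line bundles. This has two consequences.
\begin{enumerate}
    \item If $n$ and $m$ are odd, the pullback becomes stably trivial on a fourfold cover.
    \item If each of $n,m$ is congruent to $2$ or $3$ modulo $4$, then $P_n$ and $P_m$ are spin manifolds, and the line bundles can be integrated in K-theory, one factor at a time.
\end{enumerate}
These account for all the obstructions. The second is already visible on $\sph^2\times\sph^2=\C P^1\times\C P^1$. There, the class of an algebraic quaternionic bundle is an integer combination of classes $[L\otimes_\C\Hq]$ with $L$ a complex line bundle, and $c_2(L\oplus\bar L)=-c_1(L)^2$ is always even.

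Several ingredients come from earlier work. Pulling back along $\R P^d\to\sph^d$ is a step of \cite[Section 4.1]{Banecki}, and we construct algebraic classes by external products just as in \cite[Section 4.2]{Banecki}. Proposition \ref{prop:syzygy} adapts the classical proof that line bundles generate the Grothendieck group of projective space (cf.\ \cite{Serre}, and \cite{Thomason} for general equivariant results of this kind). Integration over spin manifolds is due to Atiyah and Hirzebruch \cite{AH} and to Atiyah, Bott and Shapiro \cite{ABS}. The simplification comes from resolving the bundle directly, and from using complex projective spaces in even dimensions, which makes integration available.

\subsection{Results concerning products of spheres}
Let $c:\sph^n\times\sph^m\to\sph^{n+m}$ be the map collapsing $\sph^n\vee\sph^m$. Pullbacks along $c$ and along the two projections give the standard splitting
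\begin{equation}\label{eq:splitting}
    \widetilde K_\K(\sph^n\times\sph^m)\cong\Pi^\K_{n+m}\oplus\Pi^\K_n\oplus\Pi^\K_m.
\end{equation}
The function $\varphi$ tabulated in \cite[Section 1.3]{Banecki} can be written as
\begin{equation*}
    \varphi(n,m)=\begin{cases}
        \infty&\text{if $n,m$ are odd and $4\mid n+m$,}\\
        2&\text{if, modulo $8$, one of $n,m$ is in $\{2,3\}$ and the other in $\{6,7\}$,}\\
        1&\text{otherwise.}
    \end{cases}
\end{equation*}
We prove the classification in full:
\begin{thm}[{\cite[Theorems 1.6 and 1.7]{Banecki}}]\label{thm:main}
In terms of \eqref{eq:splitting}, the comparison map sends $\widetilde K_0(\RR(\sph^n\times\sph^m,\K))$ onto
\begin{equation*}
    G_\K\oplus\Pi^\K_n\oplus\Pi^\K_m,
\end{equation*}
where the subgroup $G_\K$ of the cyclic group $\Pi^\K_{n+m}$ is determined as follows:
\begin{enumerate}
    \item $G_\C=0$ if $nm$ is odd, and $G_\C=\Pi^\C_{n+m}$ if $nm$ is even,
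    \item $G_\R$ has index $\varphi(n,m)$,
    \item $G_\Hq$ has index $\varphi(n,m+4)$.
\end{enumerate}
\end{thm}
From it we deduce the application to regular maps:
\begin{thm}[{\cite[Theorem 1.12]{Banecki}}]\label{thm:maps}
Suppose that $(n,m)$ is congruent modulo $4$ to $(2,2)$, $(2,3)$ or $(3,2)$. Then the homotopy classes of maps $\sph^n\times\sph^m\to\sph^{n+m}$ which contain a regular map are exactly those of even degree.
\end{thm}
The general theory of invariants developed in \cite{Banecki} and the remaining results of that paper are not treated here. None of its results is used in our proofs.

\section{Preliminaries}
Everything in this section is standard. Scalars from $\K$ act on vector spaces and bundles on the right.

\subsection{Preliminaries on algebraic vector bundles}
\begin{defi}
A $\K$-vector bundle over a compact real algebraic set $X$ is \emph{algebraic} if it is the image of an idempotent matrix with entries in $\RR(X,\K)$. An element of $K_\K(X)$ is \emph{algebraic} if it is a difference of classes of such bundles.
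\end{defi}
Thus the image of the comparison map consists of the algebraic classes of rank zero. Let
\begin{equation*}
    \tau:K_\C(X)\to K_\K(X)
\end{equation*}
be realification if $\K=\R$, the identity if $\K=\C$, and $-\otimes_\C\Hq$ if $\K=\Hq$. It commutes with multiplication by real classes. We use three tensor products: of a real bundle with a $\K$-bundle, of two complex bundles over $\C$, and of two quaternionic bundles over $\Hq$. In the last one a factor is made into a left module by conjugation, and the result is a real bundle.

These products, the operation $\tau$ and pullbacks along regular maps preserve algebraic classes. Indeed, each is defined for modules over the rings $\RR(X,\K)$, respects direct sums and takes free modules to free modules.

\subsection{K-groups of spheres}
Consider the $\Z/8$-graded ring
\begin{equation*}
    \Lambda:=\Z[\eta,\alpha]/(2\eta,\eta^3,\eta\alpha,\alpha^2-4),\qquad|\eta|=1,\quad|\alpha|=4.
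\end{equation*}
Its nonzero homogeneous parts are
\begin{equation*}
    \Lambda_0=\Z,\qquad\Lambda_1=(\Z/2)\eta,\qquad\Lambda_2=(\Z/2)\eta^2,\qquad\Lambda_4=\Z\alpha.
\end{equation*}
Put $\eps:=0$ if $\K=\R$ and $\eps:=4$ if $\K=\Hq$. A product of two groups, such as $\Pi^\C_n\cdot\Pi^\C_m$, means the subgroup generated by products of their elements. We need Bott periodicity in the following form.
\begin{thm}[\cite{Bott}; see also {\cite[Chapter III]{Karoubi}}]\label{thm:Bott}
Multiplication by a generator $\lambda$ of $\Pi^\R_8$ is an isomorphism $\Pi^\K_d\to\Pi^\K_{d+8}$. Moreover:
\begin{enumerate}
    \item $\Pi^\C_d$ is infinite cyclic for $d$ even and zero for $d$ odd. If $n$ and $m$ are even, then $\Pi^\C_n\cdot\Pi^\C_m=\Pi^\C_{n+m}$.
    \item For $\K=\R,\Hq$ there are identifications $\Pi^\K_d=\Lambda_{d+\eps}$, under which external products of real and quaternionic classes agree up to sign with multiplication in $\Lambda$.
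    \item For $\K=\R,\Hq$, the index of $\tau(\Pi^\C_d)$ in $\Pi^\K_d$ is $2$ if $d+\eps\equiv0\pmod 8$, and $1$ if $d+\eps\equiv4\pmod 8$.
\end{enumerate}
\end{thm}
Orient the spheres so that $\deg c=1$. By Hopf's theorem, any continuous map $f:\sph^n\times\sph^m\to\sph^{n+m}$ is homotopic to $c$ followed by a self-map of $\sph^{n+m}$ of degree $\deg f$. Therefore
\begin{equation}\label{eq:degree}
    f^\ast x=(\deg f)\,c^\ast x\qquad\text{for }x\in\Pi^\K_{n+m}.
\end{equation}

\subsection{Integration over spin manifolds}
Let $P$ be a closed connected spin manifold of dimension $d\geq1$. Embed it in some $\R^{d+8k}$ and identify its normal bundle $\nu$ with an open tubular neighbourhood. Since $\nu$ is a spin bundle of rank $8k$, it has a \emph{Thom class} $u$: a compactly supported real K-theory class on $\nu$ which restricts to $\pm\lambda^k$ on each fibre \cite[\S12]{ABS}. For $y\in K_\K(P)$, extend $u\cdot y$ by zero to the one-point compactification $\sph^{d+8k}$ of $\R^{d+8k}$ and divide by $\lambda^k$. This defines a homomorphism
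\begin{equation*}
    \ind_P:K_\K(P)\to\Pi^\K_d.
\end{equation*}
On a product of two such manifolds we use the product of the embeddings and the product of the Thom classes.
\begin{lem}\label{lem:index}
The following hold:
\begin{enumerate}
    \item $\ind_P\circ\,\tau=\tau\circ\ind_P$,
    \item $\ind_{P\times P'}(y\times y')=\pm\ind_P(y)\cdot\ind_{P'}(y')$ if the classes $y,y'$ are both real or both complex,
    \item $\ind_P(f^\ast x)=\pm x$ if $x\in\Pi^\K_d$ and $f:P\to\sph^d$ has degree $\pm1$.
\end{enumerate}
\begin{proof}
The first part holds because $\tau$ is natural and the classes $u$ and $\lambda$ are real. The second follows from the choices made on $P\times P'$, as extension by zero commutes with external products.

For the third, by Hopf's theorem we may assume that $f$ collapses the complement of an open coordinate ball $D\cong\R^d$. Over the closure of $D$ the bundle $\nu$ is trivial and $u$ is pulled back from one fibre. So $u\cdot f^\ast x$ is the extension by zero of the class $\pm x\lambda^k$ on $\nu|_D\cong\R^{d+8k}$. Extension by zero along an open embedding $\R^{d+8k}\hookrightarrow\R^{d+8k}$ is induced by a self-map of $\sph^{d+8k}$ of degree $\pm1$, so it changes at most the sign.
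\end{proof}
\end{lem}

\section{Pullbacks to products of projective spaces}
\subsection{Definitions}
For $d\geq1$, put $\F_d:=\R$ if $d$ is odd and $\F_d:=\C$ if $d$ is even. Regard $\R^d$ as a vector space over $\F_d$ and let $V_d:=\F_d\oplus\R^d$. The group $T_d$ of scalars of modulus one acts freely on the unit sphere $\Sigma_d\subset V_d$, with quotient
\begin{equation*}
    P_d:=\Sigma_d/T_d=\begin{cases}\R P^d&\text{if $d$ is odd,}\\ \C P^{d/2}&\text{if $d$ is even.}\end{cases}
\end{equation*}
The total Stiefel--Whitney class of $\R P^k$ or $\C P^k$ is $(1+z)^{k+1}$, where $z$ generates the mod $2$ cohomology ring. Hence $P_d$ is always orientable, and it is spin when $d\equiv2,3\pmod4$.

The regular map
\begin{equation*}
    p_d:V_d\setminus\{0\}\to\sph^d,\qquad p_d(a,b):=\frac{(|a|^2-\Vert b\Vert^2,\;2\bar ab)}{|a|^2+\Vert b\Vert^2}
\end{equation*}
is invariant under multiplication by nonzero elements of $\F_d$. The induced map $\psi_d:P_d\to\sph^d$ is the inverse stereographic projection on the chart $a=1$, and it sends the hyperplane $a=0$ to the remaining point. So it has degree $\pm1$.

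From now on we write
\begin{gather*}
    V:=V_n\oplus V_m,\qquad\Sigma:=\Sigma_n\times\Sigma_m,\qquad T:=T_n\times T_m,\\
    P:=P_n\times P_m=\Sigma/T,\qquad\psi:=\psi_n\times\psi_m:P\to\sph^n\times\sph^m.
\end{gather*}
A finite-dimensional $\K$-linear representation $W$ of $T$ gives the $\K$-vector bundle $L_W:=(\Sigma\times W)/T$ over $P$.

\subsection{Resolving an algebraic bundle}
All the obstructions will be derived from the next statement.
\begin{prop}\label{prop:syzygy}
If $y\in K_\K(\sph^n\times\sph^m)$ is algebraic, then $\psi^\ast y$ is an integer combination of classes $[L_W]$.
\begin{proof}
We may assume that $y=[E]$, where $E$ is the image of an idempotent $N\times N$ matrix with regular entries. Composing the matrix with $p_n\times p_m$, we get an idempotent matrix $e$ of regular functions on
\begin{equation*}
    U:=(V_n\setminus\{0\})\times(V_m\setminus\{0\}),
\end{equation*}
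invariant under $T$ and under dilations of $V$. Let $A$ be the graded ring of real polynomials on the real vector space $V$, and let $A_+$ be the ideal of those vanishing at the origin. Choose $q\in A$ with no zeros in $U$ such that $qe$ has polynomial entries. Consider the finitely generated $A$-module
\begin{equation*}
    M:=\{s\in A\otimes_\R\K^N:\ e(v)s(v)=s(v)\text{ for all }v\in U\}.
\end{equation*}
It is graded, because $e$ is invariant under dilations. It carries commuting actions of $\K$ and $T$, the latter given by $(ts)(v):=s(t^{-1}v)$.

Since $T$ is compact, we can choose in each degree a $T$-invariant $\K$-linear complement to $A_+M$ in $M$. Their sum $W_0\cong M/A_+M$ is a finite-dimensional representation of $T$, and a homogeneous $\R$-basis of $W_0$ is a minimal system of generators of $M$. Let $T$ act diagonally on $A\otimes_\R W_0$. The kernel of the surjection $A\otimes_\R W_0\to M$ is again a finitely generated graded $A$-module with actions of $\K$ and $T$, so the step can be repeated. If the actions are forgotten, this is the construction of the minimal graded free resolution of $M$, and by Hilbert's syzygy theorem \cite[Chapter 19]{Eisenbud} that resolution is finite. We obtain an exact sequence
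\begin{equation}\label{eq:resolution}
    0\to A\otimes_\R W_l\to\dots\to A\otimes_\R W_0\to M\to0
\end{equation}
of $A$-modules, whose maps are $\K$-linear and $T$-equivariant.

The localisation $M[q^{-1}]$ is the image of the idempotent $e$ acting on the free $A[q^{-1}]$-module $A[q^{-1}]\otimes_\R\K^N$. It is therefore projective, and its fibre at $v\in U$ is $e(v)\K^N$. Consequently \eqref{eq:resolution} splits as a sequence of $A[q^{-1}]$-modules once $q$ is inverted, and it stays exact when evaluated at any $v\in\Sigma$. These evaluations form an exact sequence of $T$-equivariant $\K$-vector bundles over $\Sigma$:
\begin{equation*}
    0\to\Sigma\times W_l\to\dots\to\Sigma\times W_0\to\big((p_n\times p_m)^\ast E\big)\big|_\Sigma\to0.
\end{equation*}
Dividing by $T$, we conclude that $\psi^\ast[E]=\sum_i(-1)^i[L_{W_i}]$.
\end{proof}
\end{prop}

\begin{cor}\label{cor:lines}
If $y\in K_\K(\sph^n\times\sph^m)$ is algebraic, then $\psi^\ast y$ is an integer combination of classes of the following two kinds:
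\begin{enumerate}
    \item $\tau([L]\times[L'])$, where $L,L'$ are complex line bundles over $P_n,P_m$,
    \item only if $\K=\R$: $[L]\times[L']$, where $L,L'$ are real line bundles over $P_n,P_m$.
\end{enumerate}
\begin{proof}
It is enough to consider $[L_W]$ with $W$ irreducible. The group $T$ is compact and abelian. So for $\K=\C$ the representation $W$ is a character, and for $\K=\R$ it is a real character or the realification of a complex one. For $\K=\Hq$, the underlying complex representation contains an invariant line $w\C$, and then $W=w\Hq\cong w\C\otimes_\C\Hq$. Finally, a real or complex character of $T$ is the product of its restrictions to $T_n$ and $T_m$, so its line bundle is an external tensor product.
\end{proof}
\end{cor}

\section{Computation of algebraic K-groups of products of spheres}
By Theorem \ref{thm:Swan}, the last two summands in \eqref{eq:splitting} consist of algebraic classes. The image of the comparison map is therefore $G_\K\oplus\Pi^\K_n\oplus\Pi^\K_m$, where
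\begin{equation*}
    G_\K:=\{x\in\Pi^\K_{n+m}:\ c^\ast x\text{ is algebraic}\}.
\end{equation*}
It remains to determine this group.

\subsection{Lower and upper bounds}
\begin{obs}\label{obs:lower}
The group $G_\K$ contains $\tau(\Pi^\C_n\cdot\Pi^\C_m)$. For $\K=\R,\Hq$ it also contains $\Lambda_n\cdot\Lambda_{m+\eps}$ and $\Lambda_{n+4}\cdot\Lambda_{m+\eps+4}$.
\begin{proof}
If $x$ and $x'$ are reduced classes on $\sph^n$ and $\sph^m$, then $c^\ast(x\cdot x')$ is the tensor product of their pullbacks along the projections, so it is algebraic by Theorem \ref{thm:Swan}. Taking $x,x'$ complex and applying $\tau$ gives the first subgroup. Taking $x$ real or quaternionic, and $x'$ of the type which makes the product a $\K$-class, gives the other two.
\end{proof}
\end{obs}

\begin{prop}\label{prop:odd}
If $n$ and $m$ are odd, then $4G_\K=0$.
\begin{proof}
Here $\Sigma=\sph^n\times\sph^m$, and the quotient map $\pi:\Sigma\to P$ has degree $\pm4$. Let $x\in G_\K$. Every bundle $\pi^\ast L_W$ is trivial, so by Proposition \ref{prop:syzygy} the rank zero class $\pi^\ast\psi^\ast c^\ast x$ vanishes. By \eqref{eq:degree} this class equals $\pm4c^\ast x$, and $c^\ast$ is injective.
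\end{proof}
\end{prop}

\begin{prop}\label{prop:spin}
If each of $n,m$ is congruent to $2$ or $3$ modulo $4$, then
\begin{equation*}
    G_\K=\tau(\Pi^\C_n\cdot\Pi^\C_m).
\end{equation*}
\begin{proof}
One inclusion is part of Observation \ref{obs:lower}. For the other, let $x\in G_\K$. The manifolds $P_n$ and $P_m$ are spin and $c\circ\psi$ has degree $\pm1$, so Lemma \ref{lem:index} gives
\begin{equation*}
    x=\pm\ind_P(\psi^\ast c^\ast x).
\end{equation*}
Expand $\psi^\ast c^\ast x$ according to Corollary \ref{cor:lines}. By Lemma \ref{lem:index} again, a term of the first kind contributes
\begin{equation*}
    \pm\tau\big(\ind_{P_n}[L]\cdot\ind_{P_m}[L']\big)\in\tau(\Pi^\C_n\cdot\Pi^\C_m).
\end{equation*}
A term of the second kind contributes an element of $\Pi^\R_n\cdot\Pi^\R_m=\Lambda_n\cdot\Lambda_m$. This group is zero, since both factors consist of multiples of $\eta^2$ and $\eta^4=0$.
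\end{proof}
\end{prop}

\subsection{The classification}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Let first $\K=\C$. If $n+m$ is odd, then $\Pi^\C_{n+m}=0$. If $n$ and $m$ are even, then $G_\C=\Pi^\C_{n+m}$ by Observation \ref{obs:lower}. If they are both odd, then $\Pi^\C_{n+m}\cong\Z$ and $G_\C=0$ by Proposition \ref{prop:odd}.

Now let $\K=\R$ or $\Hq$, and let $j\in\Z/8$ be the residue of $n+m+\eps$. We have to show that $G_\K$ has index $\varphi(n,m+\eps)$ in $\Lambda_j$. As $\varphi(n,m+\eps)=\varphi(m,n+\eps)$, we are free to exchange the two spheres, which leaves four cases.

\begin{case}
$n\equiv0\pmod4$. One of the groups $\Lambda_n,\Lambda_{n+4}$ contains $1$, so $G_\K=\Lambda_j$ by Observation \ref{obs:lower}.
\end{case}

\begin{case}
$n\equiv1$ and $m\equiv1,2\pmod4$. Then $\Lambda_j=0$ unless $j=2$. If $j=2$, one of the last two subgroups in Observation \ref{obs:lower} is $\Lambda_1\cdot\Lambda_1=\Lambda_2$. Either way $G_\K=\Lambda_j$.
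\end{case}

\begin{case}
$n\equiv1$ and $m\equiv3\pmod4$. Then $\Lambda_j\cong\Z$, so $G_\K=0$ by Proposition \ref{prop:odd} and the index is infinite.
\end{case}

\begin{case}
$n,m\equiv2,3\pmod4$. We apply Proposition \ref{prop:spin}. If $n$ and $m$ are even, then $j\in\{0,4\}$ and $G_\K=\tau(\Pi^\C_{n+m})$. By Theorem \ref{thm:Bott}, its index is $2$ for $j=0$ and $1$ for $j=4$. Otherwise $j\in\{1,2,5,6\}$ and $G_\K=0$, so the index is $2$ for $j=1,2$ and $1$ for $j=5,6$. Finally, $j\in\{0,1,2\}$ holds precisely when, modulo $8$, one of $n$ and $m+\eps$ is in $\{2,3\}$ and the other in $\{6,7\}$.
\end{case}

In each case the index agrees with $\varphi(n,m+\eps)$.
\end{proof}

\section{Regular maps from products of spheres into spheres}
\begin{proof}[Proof of Theorem \ref{thm:maps}]
Choose $\K\in\{\R,\Hq\}$ with $\varphi(n,m+\eps)=2$, and let $x$ generate $\Pi^\K_{n+m}$. If $f:\sph^n\times\sph^m\to\sph^{n+m}$ is regular, then $f^\ast x$ is algebraic by Theorem \ref{thm:Swan}. In view of \eqref{eq:degree}, this says that $(\deg f)x\in G_\K$. The subgroup $G_\K$ has index two, so $\deg f$ is even.

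The converse was known earlier, a polynomial map of degree two having been found by Loday \cite[Th\'eor\`eme 14]{Loday}. We recall an argument. We may assume that $m$ is even. Write points of $\sph^n$ as $(a,b)\in\R\times\R^n$ and set
\begin{equation*}
    h:\sph^n\times\sph^m\to\sph^{n+m},\qquad h(a,b,v):=(av,b).
\end{equation*}
The sets $\{a>0\}$ and $\{a<0\}$ are mapped diffeomorphically onto the same open set, which misses the image of $\{a=0\}$. They are exchanged by the involution $(a,b,v)\mapsto(-a,b,-v)$, which leaves $h$ unchanged and preserves orientation because $m$ is even. Thus $\deg h=\pm2$. A sphere has regular self-maps of every degree \cite[Corollary 4.2]{BK1}, and composing $h$ with them yields regular maps of every even degree. By Hopf's theorem, the degree determines the homotopy class.
\end{proof}

\end{document}
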